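\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Minimal generating sets of groups of Lie type]{Minimal generating sets and geometries of high rank for groups of Lie type}
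\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal generating set, group of Lie type, C-group, abstract regular polytope, flag-transitive geometry}

\begin{abstract}
We show that the largest minimal generating set of a finite simple group of Lie type, of $BN$-rank $\ell$ over the field of $p^f$ elements, has size $2\ell+\omega(f)+O(\sqrt{\ell}\log^2 2\ell)$, where $\omega(f)$ is the number of primes dividing $f$. For $\PSL(n,p^f)$ with $n$ large, the size is $2n-2+\omega(f)$ or $2n-1+\omega(f)$. These numbers bound the rank of every regular polytope, and of every firm, residually connected, flag-transitive geometry, for such a group.
\end{abstract}

\maketitle

%%%%%%%
\section{introduction}
In a paper of 2000, Whiston determined how large an irredundant set of generators of a symmetric group can be~\cite{Wh}. A generating set of a finite group $G$ is {\em minimal} if no proper subset generates $G$, and $m(G)$ denotes the largest size of a minimal generating set. Whiston showed that $m(\Sym(n))=n-1$. The same problem for groups of Lie type was taken up by Whiston and Saxl for $\PSL(2,q)$~\cite{WS}, and by Keen in dimension 3~\cite{Ke}. For arbitrary rank, the best upper bound we know of was conjectured by Gill and Liebeck~\cite{GL} and proved by Harper~\cite{Ha}. Here $\omega(f)$ is the number of distinct primes dividing $f$.

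%%%
\begin{thm}[Harper]
If $A$ is an almost simple group of Lie type, of rank $r$ over the field of $p^f$ elements, then $m(A)\leq 10^5(r+\omega(f))^{10}$.
\end{thm}

Harper also gave a lower bound, with two generators for each simple root and one for each maximal subfield. Our main objective is to prove that this lower bound is asymptotically exact. We write $\ell$ for the rank of the $BN$-pair. Thus $\ell=n-1$ for $\PSL(n,q)$, and $\ell$ is the Witt index for the other classical groups.

%%%
\begin{thm}
\label{thm:main}
Let $G$ be a finite simple group of Lie type, of $BN$-rank $\ell$ over the field of $q=p^f$ elements. Then
\[
m(G)=2\ell+\omega(f)+O\big(\sqrt{\ell}\,\log^2 2\ell\big).
\]
If $A$ is almost simple with socle $G$, then $m(A)\leq 2\ell+2\omega(f)+O(\sqrt{\ell}\log^2 2\ell)$. The implied constants are absolute.
\end{thm}

For the special linear groups we reduce the uncertainty to a single generator.

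%%%
\begin{thm}
\label{thm:lin}
There is a constant $n_0$ such that, for all $n\geq n_0$ and all $q=p^f$,
\[
2n-2+\omega(f)\;\leq\; m(\PSL(n,q))\;\leq\; 2n-1+\omega(f).
\]
If $n\geq n_0$ and $p-1$ does not divide $n$, then $m(\PSL(n,p))=2n-1$.
\end{thm}

One reason to study $m(G)$ is that it limits the geometries on which $G$ can act~\cite{CC}. The distinguished generators of a C-group form a minimal generating set, and the string C-groups are the automorphism groups of abstract regular polytopes~\cite[Section 2E]{MS}. Whiston's theorem therefore gives the highest rank of a polytope for $\Sym(n)$, and finding the highest rank for other almost simple groups is a central problem of the subject~\cite{Le,CFLM,Br}. Our bounds apply whatever the diagram.

%%%
\begin{coro}
\label{coro:geom}
Let $G$ be as in Theorem~\ref{thm:main}. A firm, residually connected geometry on which $G$ acts flag-transitively has rank at most $2\ell+\omega(f)+O(\sqrt{\ell}\log^2 2\ell)$. If $G=\PSL(n,q)$ with $n\geq n_0$, the rank is at most $2n-1+\omega(f)$. In particular, these bounds hold for regular polytopes and regular hypertopes.
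\end{coro}

Brooksbank, Ferrara and Leemans~\cite{BFL} constructed polytopes of rank $2\ell+1$ for $\Sp(2\ell,2^f)$ when $f\geq 2$. For fixed $f$, then, those polytopes have asymptotically the highest rank among all geometries of this kind for these groups.

To prove the upper bounds, we select from an arbitrary generating set of a classical group enough elements to generate, in turn, an irreducible subgroup, a primitive subgroup, a classical group over a subfield, and the whole group. The first stage costs about $2\ell$ elements and the last at most $\omega(f)$. The main point is that the two middle stages cost very little. The first stage, in the absence of a form, was studied by Laffey~\cite{La} and by Blumenthal and First~\cite{BF}, and our treatment of it builds on Norton's irreducibility test (see~\cite{HR}). The use of dimension and B\'ezout's theorem to get bounds independent of $q$ follows~\cite{LP,GL}. The proofs depend on the classification of finite simple groups.

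%%%%%
\section{generating sets and linear groups}
\label{sec:background}
This section collects the background we need; \cite{KL} is a general reference.
\smallskip

\begin{quotation}
{\em Throughout, $k$ is the algebraic closure of $\mathbb{F}_p$, $V$ is a $k$-space of dimension $n\geq 2$, and $Z\leq\GL(V)$ is the group of scalars. Logarithms are to base $2$, $\theta(n)=\sqrt{n}\log^2 2n$, and all implied constants are absolute.}
\end{quotation}
\smallskip

Groups act on the right. Sets of generators are finite, so they generate finite subgroups of $\GL(V)$. A primitive linear group is understood to be irreducible.

%%%
\subsection{Choosing generators}
We use two elementary observations.

\begin{lem}
\label{lem:select}
Let $K=\la X\ra$ be finite, $N\trianglelefteq K$, and $Y\subseteq X$ with $K=\la Y\ra N$. Then $N$ has a generating set each member of which lies in $\la Y,x\ra$ for some $x\in X$. Consequently $m(K)\leq m(K/N)+m(N)$.
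\end{lem}

\begin{proof}
Put $H=\la Y\ra$, and write $x=h_xn_x$ with $h_x\in H$, $n_x\in N$. The group $N_0$ generated by $H\cap N$ and the $H$-conjugates of the $n_x$ is normalized by $H$. Hence $K=HN_0$ and $N=N_0$. For the inequality, take $Y$ minimal and pass to a minimal generating subset of these generators of $N$.
\end{proof}

\begin{lem}
\label{lem:lower}
Let $M_1,\ldots,M_r$ be proper subgroups of $G$, and put $N_i=\bigcap_{j\neq i}M_j$. If $N_1,\ldots,N_r$ generate $G$, then $m(G)\geq r$.
\end{lem}

\begin{proof}
Take a minimal generating subset of $\bigcup N_i$. For each $i$ it contains an element outside $M_i$. This element lies in $N_i$, so these $r$ elements are distinct.
\end{proof}

%%%
\subsection{Permutation groups and sections}
Whiston's theorem~\cite{Wh} says that $m(P)\leq b-1$ for every $P\leq\Sym(b)$. By a theorem of Mar\'oti~\cite{Ma}, a primitive subgroup of $\Sym(b)$ not containing $\Alt(b)$ has order less than $50b^{\sqrt b}$.

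Let $L$ be a finite quasisimple group or a simple algebraic group over $k$. The {\em degree} of $L$ is $d$ if $L/Z(L)\cong\Alt(d)$, or if $L$ is a classical group in characteristic $p$ whose natural module has dimension $d$. Otherwise the degree is $0$. The ambiguities caused by isomorphisms between small groups will not matter. For $p=2$ we regard groups of type $B_\ell$ as symplectic.

\begin{lem}
\label{lem:section}
A simple section of a finite subgroup of $\GL(s,k)$ has degree at most $16s+10$.
\end{lem}

\begin{proof}
Choose $r\in\{3,5\}$ with $r\neq p$. A finite $r$-subgroup of $\GL(s,k)$ is monomial, so it has an $s$-generator abelian normal subgroup of index at most $r^{s/2}$. Its elementary abelian sections thus have rank at most $3s/2$. If $\Alt(b)$ is a section, then $\lfloor b/5\rfloor\leq 3s/2$, so $b\leq 8s+4$. A classical group of degree $d$ involves $\Alt(b)$ for some $b\geq d/2-1$.
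\end{proof}

%%%
\subsection{Invariant subalgebras}
Subalgebras always contain the identity.

\begin{lem}
\label{lem:double}
Let $H$ be an irreducible subgroup of $\GL(V)$ acting on the algebra $E=\End(V)$ by conjugation, or a transitive subgroup of $\Sym(n)$ acting on the algebra $E=k^n$. Every $H$-invariant subalgebra of $E$ is semisimple. Every family of such subalgebras has a subfamily of size at most $2\log n$ that generates the same algebra.
\end{lem}

\begin{proof}
Let $A$ be invariant. If $E=\End(V)$, then $V\,{\rm rad}(A)$ is a proper invariant subspace, so ${\rm rad}(A)=0$. In both cases $A$ is semisimple and $H$ permutes its simple factors transitively, say $A\cong M_a(k)^b$. If $A'>A$ is also invariant, then each of the $b$ factors acts nontrivially on the left of the bimodule $A'/A$. Simple $A$-bimodules have dimension $a^2$, so $\dim A'\geq 2\dim A$. The last assertion follows.
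\end{proof}

%%%
\subsection{Primitive linear groups}
In this subsection $n$ is sufficiently large. Let $\Gamma$ be a primitive algebraic subgroup of $\GL(V)$ containing $Z$; for instance, $\Gamma=ZK$ with $K$ finite and primitive. Normal subgroups of $\Gamma$ act homogeneously, and abelian normal subgroups are scalar. Hence $\Gamma^\circ$ is a central product of $Z$ and some simple algebraic groups, and $C=C_\Gamma(\Gamma^\circ)$ is finite modulo $Z$.

The {\em components} $L_1,\ldots,L_t$ of $\Gamma$ are these simple algebraic groups together with the quasisimple subnormal subgroups of $C$. They commute with each other and are permuted by $\Gamma$. By Clifford theory,
\[
V=V_1\otimes\cdots\otimes V_t\otimes V',
\]
where $L_j$ acts irreducibly on $V_j$ and trivially on the other factors. In particular $t\leq\log n$. A component is {\em giant} if its degree exceeds $10\sqrt n$.

We say that $\Gamma$ {\em preserves a tensor decomposition} if it stabilizes a subalgebra $\End(U)\otimes 1$ of $\End(V)$, where $V=U\otimes U'$ and $1<\dim U\leq\sqrt n$. We say that $\Gamma$, or $K$, is {\em classical} if it has a component that is a classical group in characteristic $p$ acting on $V$ as on its natural module.

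\begin{prop}
\label{prop:structure}
With this notation the following hold.
\begin{enumerate}
\item[(a)] Each $L_j$ is algebraic, or finite of Lie type in characteristic $p$, or alternating modulo its center, or of order $2^{O(\log^2\dim V_j)}$.
\item[(b)] If $L_j$ is finite of Lie type in characteristic $p$, of rank $\rho$, then $N_\Gamma(L_j)$ induces $O(\rho\log n)$ outer automorphisms on it.
\item[(c)] $|\Gamma:ZL_1\cdots L_t|=2^{O(\log^2 n)}$.
\item[(d)] If $L_j$ is giant, then it is normal, and $V_j$ is its natural module or its fully deleted permutation module. Thus either $\Gamma$ preserves a tensor decomposition, or $\Gamma$ is classical, or $\Gamma\leq Z\times\Sym(b)$ acting on the fully deleted permutation module, where $b\in\{n+1,n+2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
These facts are standard. Part (a) follows from the classification and the degree bounds of Landazuri and Seitz~\cite{LSe}. We place the finitely many groups with exceptional multipliers or isomorphisms in the last class.

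For (b), there are $O(\rho)$ diagonal and graph automorphisms modulo inner ones. By Steinberg's tensor product theorem, $V_j$ is a product of at most $\log n$ Frobenius twists of nontrivial restricted modules. Field automorphisms shift the twists, so only $O(\log n)$ of them fix $V_j$ up to a graph automorphism.

For (c), the Fitting subgroup $R$ of $C$ is of symplectic type (see~\cite{As}). Thus $R/Z$ is abelian of order at most $n^2$, and an automorphism of $R$ that is trivial on $Z$ and $R/Z$ is inner. Also $C_\Gamma(RL_1\cdots L_t)=Z$. The index is therefore at most $|R/Z|\cdot|\Aut(R/Z)|\cdot t!$ times the product of the orders of the outer automorphism groups induced on the $L_j$. Now apply (a) and (b).

For (d), every other nontrivial irreducible module of a quasisimple group of large degree $d$ has dimension at least $d(d-5)/4$, by~\cite[Proposition 5.4.11]{KL} and~\cite{Lu,Ja,Wa}. This exceeds $n$. So $\dim V_j>10\sqrt n-2$, and there is room for only one giant.
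\end{proof}

%%%
\subsection{Subfield subgroups}
Let $\bG$ be an adjoint simple algebraic group over $k$. For a Steinberg endomorphism $F$, put $\bG(F)=O^{p'}(\bG^F)$. A {\em subfield subgroup} of $\bG$ is a group $K$ with $\bG(F)\leq K\leq \bG^F$ for some $F$ such that $\bG(F)$ is nonabelian simple. By a theorem of Burgoyne, Griess and Lyons~\cite[Theorem 1]{BGL}, every finite subgroup of $\bG$ containing such a group $\bG(F)$ lies between $\bG(F^j)$ and $\bG^{F^j}$ for some $j\geq 1$. Note that $\bG(F^i)\leq\bG^{F^j}$ only if $i$ divides $j$.

\begin{lem}
\label{lem:fields}
Let $G\leq\bG$ be the simple group of Lie type over the field of $p^f$ elements, and let $G=\la K,X\ra$, where $K$ is a subfield subgroup. Then $G=\la K,Y\ra$ for some $Y\subseteq X$ with $|Y|\leq\omega(2f)$. Unless $\bG$ has type $B_2$, $G_2$ or $F_4$, we may take $|Y|\leq\omega(f)$.
\end{lem}

\begin{proof}
Let $\bG(F)\leq K\leq\bG^F$. Then $G=\bG(F^J)$, where $J$ divides $2f$, and divides $f$ outside the three named types. For $x\in X$, the group $\la K,x\ra$ lies between $\bG(F^{j(x)})$ and $\bG^{F^{j(x)}}$ for some $j(x)$. The least common multiple of the $j(x)$ is $J$. For each prime $r$ dividing $J$, put into $Y$ one element $x$ for which $j(x)$ has the same $r$-part as $J$.
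\end{proof}

%%%%%
\section{irreducible subsets}
\label{sec:irred}
The leading term $2\ell$ arises in this section. We begin with a lemma that produces short closed walks in a module.

%%%
\begin{lem}
\label{lem:walk}
Let $M$ be a finite-dimensional $k$-space, $A$ a subalgebra of $\End(M)$, and $c$ the composition length of $M$ over $A$. Let $e\in A$ be a nonzero idempotent. Let $W\subseteq\End(M)$ contain a nonzero element, and suppose $M$ is irreducible under $A\cup W$. For $W'\subseteq W$, let $J(W')$ be the span of the products $a_0w_1a_1\cdots w_ha_h$ with $h\geq 1$, $a_i\in A$, $w_i\in W'$. Then there are $W'\subseteq W$ with $|W'|\leq c+1$, and $0\neq u\in Me$, such that $u\in uJ(W')e$.
\end{lem}

\begin{proof}
Let $0\neq u\in Me$. As $J(W)$ is a nonzero ideal of an irreducible algebra, $uJ(W)=M$. So there is a shortest sequence $w_1,\ldots,w_h$ in $W$, with $h\geq 1$, such that the $A$-modules
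\[
M_0=uA,\qquad M_i=M_{i-1}w_iA
\]
satisfy $M_he\neq 0$. Choose $0\neq u'\in M_he$. We call these data a {\em path} from $u$ to $u'$, with {\em letters} $w_1,\ldots,w_h$ and {\em stations} $M_0,\ldots,M_{h-1}$.

Take $c+1$ paths, each starting where the previous one ends, and examine them in reverse order. Consider the path from $u$ to $u'$. Let $T$ be the sum of the stations of all later paths, and let $s$ be their total number of letters. Then $T\leq u'B$, where $B$ is the algebra generated by $A$ and those letters. Assume inductively that $T$ has length at least $s$. If
\begin{equation}
\label{eq:dep}
M_i\leq T+M_0+\cdots+M_{i-1}
\end{equation}
holds for no $i\in\{0,\ldots,h-1\}$, then adding the $h$ stations to $T$ raises its length by at least $h$, and we move to the preceding path. This cannot happen $c+1$ times.

So~(\ref{eq:dep}) holds at some stage. Take the largest $i\leq h-1$ for which it holds; then $s+(h-1-i)\leq c$. Put $Q=w_{i+1}A\cdots w_hA$. For $j<i$, the module $M_jQ$ is reached from $u$ by a sequence of $j+h-i$ letters, and $1\leq j+h-i<h$. Hence $M_jQe=0$. It follows that
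\[
u'\in M_he=M_iQe\leq TQe\leq u'BQe .
\]
Let $W'$ consist of $w_{i+1},\ldots,w_h$ and the letters of the later paths. Then $u'\in u'J(W')e$ and $|W'|\leq s+h-i\leq c+1$.
\end{proof}

%%%
\begin{prop}
\label{prop:irred}
Let $K=\la H_0,X\ra$ be a finite irreducible subgroup of $\GL(V)$, and let $\lambda$ be the composition length of $V$ under the subgroup $H_0$.
\begin{enumerate}
\item[(a)] There is $Y\subseteq X$ with $\la H_0,Y\ra$ irreducible and $|Y|\leq 2\lambda+4\log n$.
\item[(b)] If $V\cong (V^*)^\sigma\otimes\chi$ for an automorphism $\sigma$ of $k$ and a linear character $\chi$ of $K$, then we may take $|Y|\leq\lambda+4\log n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be a module for a group between $H_0$ and $K$, and write $|M|$ for its composition length under $H_0$. In case (b), put $M^\dagger=(M^*)^\sigma\otimes\chi$, and call $M$ {\em self-dual} if $M^\dagger\cong M$. In case (a), no module is called self-dual. Put $D(M)=|M|$ if $M$ is self-dual, and $D(M)=2|M|$ otherwise.

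We enlarge $Y$ in steps, starting from $Y=\emptyset$. We keep track of one composition factor $S$ of $V$ under $H=\la H_0,Y\ra$, and of its multiplicity $\mu$. Suppose $S\neq V$. Call $W\subseteq X$ {\em useful} if $V$ has a composition factor $S'$ under $\la H,W\ra$ that involves $S$, and either $\dim S'>\dim S$ or $S'$ has multiplicity at most $\mu/2$. The set $X$ is useful. Take a minimal useful set $W$, and choose $S'$ with $\dim S'>\dim S$ if possible. The step replaces $(Y,S)$ by $(Y\cup W,S')$. The multiplicity never increases.

We claim that $|W|\leq D(S')-D(S)+\epsilon$, where $\epsilon=0$, or $\epsilon=1$ and the multiplicity is at least halved, or $\epsilon=3$ and the dimension is at least doubled. Summing over the steps then gives $|Y|\leq D(V)+4\log n$, as required.
\smallskip

First, suppose $\dim S'=\dim S$. Then $V$ has two nonisomorphic composition factors under $\la H,W\ra$ that restrict to $S$. By Schur's lemma they are already nonisomorphic under $\la H,w\ra$ for some $w\in W$. So $\{w\}$ is useful and $|W|=1$. As $D(S')\geq D(S)$, the claim holds with $\epsilon=1$.

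Now let $\dim S'>\dim S$. Let $c$ be the composition length of $S'$ under $H$, and $A$ the image of $kH$ in $\End(S')$. Choose an idempotent $e\in A$ that has rank 1 on $S$ and annihilates the other simple $A$-modules.
\smallskip

Suppose that $S$ occurs once in $S'$, and that $S$ is self-dual if $S'$ is. Then $S'e$ is spanned by a vector $u$. Adding one element at a time, we find $W_1\subseteq W$ with $|W_1|\leq c-1$ such that $u$ generates $S'$ under $\la H,W_1\ra$. Every nonzero quotient of $S'$ for this group involves $S$. Dually, there is $W_2\subseteq W$ with $|W_2|\leq c-1$ such that every nonzero $\la H,W_2\ra$-submodule involves $S$. If $S'$ is self-dual, we can take $W_2=W_1$. Since $S$ occurs once, $S'$ is irreducible under $\la H,W_1,W_2\ra$, so $W=W_1\cup W_2$. As $c-1\leq|S'|-|S|$, the claim holds with $\epsilon=0$.
\smallskip

In the remaining case, $S'$ involves either $S$ twice, or both $S$ and $S^\dagger\not\cong S$. Thus $\dim S'\geq 2\dim S$, and
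\[
D(S')-D(S)\geq |S'|-2|S|\geq c-2 .
\]
It suffices to show $|W|\leq c+1$, so we may assume that no singleton in $W$ is useful. Then, for $w\in W$, all composition factors of $V$ under $\la H,w\ra$ that involve $S$ are isomorphic and restrict to $S$. On these factors $w$ acts as some $a_w\in A$ does. Apply Lemma~\ref{lem:walk} to $M=S'$ and the maps $w-a_w$, which are not all zero because $S'$ is reducible under $H$. We get $W'\subseteq W$ with $|W'|\leq c+1$, and an element $y\in eJe$ that fixes a nonzero vector. Here $J$ is the ideal generated by the $w-a_w$, for $w\in W'$, in the algebra generated by $A$ and $W'$.

If $W'\neq W$, then $W'$ is not useful. Each composition factor of $S'$ under $\la H,W'\ra$ is then annihilated by $e$, or restricts to $S$ and is annihilated by $J$. This makes $y$ nilpotent, a contradiction. Hence $W'=W$.
\end{proof}

%%%%%
\section{primitive subsets}
\label{sec:prim}
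We next show that an irreducible group can be made primitive cheaply. The proof uses the analogous statement for permutation groups, so we treat the two together.

%%%
\begin{prop}
\label{prop:prim}
Let $H$ be a transitive subgroup of $\Sym(n)$ or a finite irreducible subgroup of $\GL(V)$. If $\la H,X\ra$ is primitive, then $\la H,Y\ra$ is primitive for some $Y\subseteq X$ with $|Y|=O(\theta(n))$.
\end{prop}

\begin{proof}
We may assume that no proper subset of $X$ will do, and we must bound $|X|$. Let $E$ be as in Lemma~\ref{lem:double}. Systems of imprimitivity correspond to invariant commutative subalgebras of $E$ other than $k$ and $E$. For $x\in X$, the group $K_x=\la H,X\setminus\{x\}\ra$ preserves such a subalgebra, and we choose a minimal one, $A_x$. Then $K_x$ induces a primitive group $P_x$ on the $b_x$ blocks of $A_x$, and $x$ does not preserve $A_x$.

Given $T\subseteq X$, Lemma~\ref{lem:double} provides $I\subseteq T$ with $|I|\leq 2\log n$ such that the $A_i$, for $i\in I$, generate an algebra containing all $A_y$, for $y\in T$. An element that acts trivially on each $A_i$ preserves each $A_y$. Hence we have the following.
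\begin{quotation}
$(*)$ If $Y_0\subseteq X\setminus T$, and the elements of $T\setminus I$ are adjoined to $\la H,Y_0\ra$ one at a time, then the image in $\prod_{i\in I}P_i$ grows at every step.
\end{quotation}

Call $x$ {\em large} if $b_x>10\sqrt n$ and $P_x\geq\Alt(b_x)$. If $x$ is not large, then $\log|P_x|=O(\sqrt n\log n)$ by Mar\'oti's bound. By $(*)$, only $O(\theta(n))$ elements are not large.

Suppose there is a large element, and choose one, $x$, with $b=b_x$ maximal. Let $\tau(b)$ be the best bound in the proposition for permutation groups of degree at most $b$. Some $\tau(b)$ elements of $X\setminus\{x\}$, together with $H$, act primitively on the blocks of $A_x$. By Mar\'oti's bound, $O(\sqrt b\log b)$ further elements give a group that induces at least $\Alt(b)$. Let $Y_0$ be the set of all these elements, put $K=\la H,Y_0\ra$, and let $T$ be the set of large elements outside $Y_0$.

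Let $y\in T$. The kernel of $K_y$ on the blocks of $A_y$ embeds in a direct product of copies of $\GL(n/b_y,k)$, and $n/b_y<\sqrt n/10$. By Lemma~\ref{lem:section}, this kernel does not involve $\Alt(b)$. But $\Alt(b)$ is a composition factor of $K$, and $b_y\leq b$. Hence $b_y=b$, and $K$ induces at least $\Alt(b)$ on the blocks of $A_y$.

Choose $I\subseteq T$ as above, and put $L=\la K,T\setminus I\ra$. For $i,j\in I$, the kernel of $L$ on $A_i$ induces on $A_j$ a normal subgroup of $\Alt(b)$ or $\Sym(b)$ that does not involve $\Alt(b)$. So all these kernels coincide. The image of $L$ in $\prod_{i\in I}P_i$ thus has order at most $b!$, while that of $K$ has order at least $b!/2$. By $(*)$, $|T\setminus I|\leq 1$.

We have shown that $|X|\leq\tau(b)+O(\theta(n))$. For permutation groups $b\leq n/2$, so $\tau(n)\leq\tau(n/2)+O(\theta(n))$, whence $\tau(n)=O(\theta(n))$. For linear groups $b\leq n$, and the result follows.
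\end{proof}

%%%%%
\section{subsets that generate classical groups}
\label{sec:classical}
Throughout this section $n$ is sufficiently large. We pass from a primitive group to a classical one by studying invariant subspaces of $\End(V)$.

%%%
\begin{lem}
\label{lem:subspace}
Let $L$ be a finite quasisimple classical group with natural module $V$. An $L$-invariant subspace $S$ of $\End(V)$ containing a nonscalar element has dimension at least $\lfloor n/24\rfloor^2$.
\end{lem}

\begin{proof}
Let $s\in S$ be nonscalar. There is a decomposition $V=U_1\oplus U_2\oplus U_0$, defined over the finite field and orthogonal if there is a form, such that $\dim U_1=\dim U_2=6$ and $s$ has a nonzero component in $\Hom(U_1,U_2)$. The classical subgroups $L_1,L_2\leq L$ supported on $U_1,U_2$ have no fixed vectors on these spaces or their duals. So there are $g_i\in L_i$ such that $(g_1-1)(g_2-1)$, acting by conjugation, sends $s$ to a nonzero element of $S$. This element lies in $\Hom(U_1,U_2)\oplus\Hom(U_2,U_1)$.

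Choose $\lfloor n/24\rfloor$ copies of each of $U_1$ and $U_2$, all independent and, if there is a form, mutually orthogonal. By Witt's theorem, $L$ can move $(U_1,U_2)$ to each of the resulting $\lfloor n/24\rfloor^2$ pairs. The corresponding elements of $S$ are linearly independent.
\end{proof}

The next lemma is what makes our bounds independent of the field.

%%%
\begin{lem}
\label{lem:bezout}
Let $\Gamma$ be the joint stabilizer in $\GL(V)$ of some subspaces of $\End(V)$, and suppose $\Gamma$ is primitive. If $L$ is a finite component of $\Gamma$, of Lie type over a field of characteristic $p$ and order $q_0$, then $\log q_0=O(\log^2 n)$.
\end{lem}

\begin{proof}
Let $V_L$ be the tensor factor on which $L$ acts, and $\bL$ the simply connected algebraic group associated with $L$. Then $V_L$ is a tensor product of $t\leq\log n$ Frobenius twists of restricted irreducible $\bL$-modules. The coefficients of their highest weights are less than $n$, and $\bL$ has Coxeter number $O(n)$. So a root element $x_\alpha(c)$ acts on each restricted module by a matrix of polynomials in $c$ of degree $O(n^2)$.

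The group $L$ has a $p$-subgroup $U$ of order at least $q_0$ that lies in a product of at most six root subgroups of $\bL$. Use independent parameters on the $t$ tensor factors. This gives a map $u\colon k^{6t}\to\GL(V_L)$ whose image contains $U$, such that $u(c)$ and $u(c)^{-1}$ are polynomial in $c$ of degree $O(n^2t)$. The preimage of $\Gamma$ is defined by polynomials of degree $O(n^2t)$. By B\'ezout's theorem, it has $n^{O(\log n)}$ irreducible components.

Since $L$ centralizes $\Gamma^\circ$, the group $\Gamma\cap\GL(V_L)$ is finite modulo $Z$. Each irreducible component therefore maps into one coset of $Z$. The elements of $U$ lie in distinct cosets, so $q_0\leq n^{O(\log n)}$.
\end{proof}

%%%
\begin{lem}
\label{lem:chain}
Let $H\leq\GL(V)$ be primitive, and let $S_x$, for $x\in X$, be $H$-invariant subspaces of $\End(V)$. For $I\subseteq X$, let $\Gamma_I$ be the joint stabilizer of the $S_i$ with $i\in I$. Assume that $\Gamma_I\neq\Gamma_{I\cup\{j\}}$ whenever $j\notin I$. Let $I_0\subseteq X$, and assume that for all $I\supseteq I_0$, each component of $\Gamma_I$ not contained in $\Gamma_X$ has degree $O(\sqrt n)$. Then $|X|\leq|I_0|+O(\theta(n))$.
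\end{lem}

\begin{proof}
Each $\Gamma_I$ is primitive, since it contains $H$. Call a component of $\Gamma_I$ {\em permanent} if it lies in $\Gamma_X$, and {\em transient} otherwise. A permanent component remains a component when $I$ grows. Starting from $I_0$, we enlarge $I$ one element at a time, in two phases.
\smallskip

Let $\phi$ be the sum of the dimensions of the transient algebraic components. Then $\phi=O(n\log n)$. If $\phi>0$, some transient algebraic component $L$ has dimension at least $\phi/\log n$, and $L$ moves some $S_j$. A proper closed subgroup of $L$ has codimension at least the rank of $L$, which is at least $c\sqrt{\dim L}$ for an absolute constant $c>0$. Adjoining $j$ to $I$ therefore lowers $\dim\Gamma_I$, and hence $\phi$, by at least $c\sqrt{\phi/\log n}$. So $\sqrt\phi$ falls by at least $c/(2\sqrt{\log n})$. After $O(\sqrt n\log n)$ steps, $\phi=0$ and $\Gamma_I^\circ\leq\Gamma_X$.
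\smallskip

Now let $\psi=\log|\Gamma_I:P_I|$, where $P_I$ is the product of $Z$ and the permanent components. By Proposition~\ref{prop:structure}, $\psi$ is at most $O(\theta(n))$ plus the sum of $\log|L|$ over the transient components $L$ of Lie type in characteristic $p$. These have rank $O(\sqrt n)$, so Lemma~\ref{lem:bezout} gives $\psi=O(n\log^3 n)$.

While $\psi$ exceeds a suitable multiple of $\theta(n)$, one such $L$ has $\log|L|\geq\psi/(2\log n)$, and it moves some $S_j$. A proper subgroup of $L$ has index at least $2^{c'\sqrt{\log|L|}}$ for an absolute constant $c'>0$, by~\cite{LSe}. Adjoining $j$ to $I$ therefore lowers $\psi$ by at least $c'\sqrt{\psi/(2\log n)}$. As before, after $O(\sqrt{n\log^3n}\,\sqrt{\log n})=O(\theta(n))$ steps we have $\psi=O(\theta(n))$.

Each remaining element of $X$ gives a proper subgroup containing $P_I$, so there are at most $\psi$ of them.
\end{proof}

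%%%
\begin{prop}
\label{prop:classical}
Let $H\leq\GL(V)$ be finite and primitive, and suppose $\la H,X\ra$ is classical. Then $\la H,Y\ra$ is classical for some $Y\subseteq X$ with $|Y|=O(\theta(n))$.
\end{prop}

\begin{proof}
Assume that no proper subset of $X$ will do. For $x\in X$, the group $K_x=\la H,X\setminus\{x\}\ra$ is primitive and not classical. If the elements of $X\setminus\{x\}$ are adjoined to $H$ one at a time, the image in $\PGL(V)$ grows at every step. So we are done if $\log|ZK_x/Z|=O(\theta(n))$ for some $x$.
\smallskip

Suppose some $K_x$ lies in $Z\times\Sym(b)$, acting on the fully deleted permutation module $V$, where $b\leq n+2$. Let $P$ be the image of $H$ in $\Sym(b)$. For a proper subset $O$ of the $b$ points, the vectors supported on $O$ with sum zero give a subspace $V_O\leq V$ of dimension $|O|-1$. As $P$ is irreducible, it has an orbit of size at least $b-1$. If $P$ had nontrivial blocks $O_1,\ldots,O_h$ on this orbit, the $V_{O_i}$ would span $V$. Their dimensions add up to at most $b-2$, so they would form a system of imprimitivity. Hence $P$ is primitive on this orbit. By Mar\'oti's bound, each overgroup of $P$ in $\Sym(b)$ has order less than $50b^{\sqrt b}$ or contains $\Alt(b-1)$. So $|X|=O(\sqrt n\log n)$.
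\smallskip

We may now assume that neither situation occurs. For each $x$, we define a $K_x$-invariant subspace $S_x$ of $\End(V)$ that is not invariant under any classical group on $V$.

If $K_x$ preserves a tensor decomposition, we say that $x$ is {\em of the first kind}, and take $S_x=\End(U_x)\otimes 1$ with $1<\dim U_x\leq\sqrt n$.

Otherwise $x$ is {\em of the second kind}. By Proposition~\ref{prop:structure}(d), $ZK_x$ has no giant component. As $\log|ZK_x/Z|$ is large, some component $L$ is of Lie type in characteristic $p$, and its rank is $O(\sqrt n)$. The representation of $L$ on its tensor factor $V_L$ extends to the associated algebraic group. Let $\mathfrak l\leq\End(V_L)$ be the Lie algebra of the image of that group. It contains nonscalar elements, has dimension $O(n)$, and is normalized by $L$ and by $C_{K_x}(L)$. Let $S_x$ be the span of the $K_x$-conjugates of $\mathfrak l$. By Proposition~\ref{prop:structure}(b) there are $O(\sqrt n\log^2 n)$ conjugates, so $\dim S_x=O(n^{3/2}\log^2n)$. By Lemma~\ref{lem:subspace}, no classical group on $V$ preserves $S_x$.
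\smallskip

Thus $S_x$ is invariant under $H$ and under every element of $X$ except $x$. It remains to find a small set $I_0$ as in Lemma~\ref{lem:chain}.

If some $x$ is of the second kind, put $I_0=\{x\}$. The group $\Gamma_{\{x\}}$ contains $K_x$, so it preserves no tensor decomposition and does not lie in $Z\times\Sym(b)$. It is not classical, as it preserves $S_x$. Hence it has no giant component. By Proposition~\ref{prop:structure} and Lemma~\ref{lem:section}, all its simple sections have degree $O(\sqrt n)$.

If every $x$ is of the first kind, use Lemma~\ref{lem:double} to choose $I_0$ of size at most $2\log n$ such that the $S_i$, for $i\in I_0$, generate an algebra containing every $S_x$. Let $I\supseteq I_0$. By Lemma~\ref{lem:section}, a component of $\Gamma_I$ of degree greater than $16\sqrt n+10$ has trivial image in $\PGL(U_i)$ for each $i\in I_0$. It therefore centralizes every $S_x$, and lies in $\Gamma_X$.

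In both cases Lemma~\ref{lem:chain} gives $|X|=O(\theta(n))$.
\end{proof}

%%%%%
\section{proofs of the main results}
\label{sec:proof}
We now assemble the stages, first for classical groups of large dimension.

%%%
\begin{prop}
\label{prop:relative}
Let $n$ be sufficiently large, and let $G$ be a finite quasisimple classical group with natural module $V$. If $G=\la H,X\ra$ with $H$ irreducible, then there is $Y\subseteq X$ with $|Y|=O(\theta(n))$ such that the image of $\la H,Y\ra$ in $G/Z(G)$ is a subfield subgroup.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:prim} we may assume that $H$ is primitive. Then, up to a scalar factor, there is at most one nonzero bilinear form on $V$ that $H$ preserves up to scalars. Indeed, two such forms differ by an invertible map $t$ with $t^h\in Zt$ for all $h\in H$. The group $H$ permutes the generalized eigenspaces of $t$, so there is only one; then $H$ centralizes $t$, and $t$ is scalar. If $p=2$, the same uniqueness holds for quadratic forms, because two with the same polarization differ by the square of a linear form.

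After adjoining at most one more element of $X$, we may thus assume that each bilinear or quadratic form that $H$ preserves up to scalars is preserved by $G$. Now apply Proposition~\ref{prop:classical}. The classical component of the resulting group preserves exactly the same bilinear and quadratic forms as $G$. It is therefore a form, over a subfield, of the same algebraic group.
\end{proof}

%%%
\begin{prop}
\label{prop:subfield}
Let $G$ be a finite simple group of Lie type and $BN$-rank $\ell$. Every generating set of $G$ has a subset of size at most $2\ell+O(\theta(\ell))$ that generates $G$ or a subfield subgroup.
\end{prop}

\begin{proof}
Suppose first that $G$ is classical of large dimension $n$, and lift the generators to the quasisimple group on $V$. By Proposition~\ref{prop:irred} with $H_0=1$, there is an irreducible subset of size at most $2n+4\log n$ in the linear case, and at most $n+4\log n$ in the other cases. Both bounds are $2\ell+O(\log\ell)$. Now apply Proposition~\ref{prop:relative}.

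There remain finitely many root systems, and we may assume that $q$ is large. By Larsen and Pink~\cite[Theorem 0.5 and Section 3]{LP}, the adjoint group $\bG$ has a representation $\rho$, of dimension independent of $p$, with the following properties. A finite subgroup with the same invariant subspaces as $\bG$ lies between $(\bG^F)'$ and $\bG^F$ for some $F$; and $G$ has the same invariant subspaces as $\bG$ once $q$ is large.

Some $(\dim\rho)^2$ of our generators generate the same algebra on $\rho$ as $G$ does. Adjoining boundedly many more, we may assume that the group they generate has large order. It is then a subfield subgroup.
\end{proof}

\noindent {\bf Proof of Theorem~\ref{thm:main}.}~
The upper bound for $m(G)$ follows from Proposition~\ref{prop:subfield} and Lemma~\ref{lem:fields}. The outer automorphism group of $G$ has a normal series whose factors are a group of order $O(\ell)$, a cyclic group of order dividing $6f$, and a group of order at most $6$. Lemma~\ref{lem:select} gives $m(A/G)\leq\omega(f)+O(\log 2\ell)$, and then the bound for $m(A)$.
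\smallskip

The lower bound is essentially that of~\cite{Ha}; we include the argument. We may assume that $G$ is not of bounded order. Write $G=\bG(F^J)$, where $J$ is squarefree and $\bG(F)$ is a simple group of the same twisted type as $G$. We can take $J$ to be the product of all primes dividing $f$, omitting at most one because of the twist and at most one more to make $\bG(F)$ simple. For $\PSL(n,q)$ with $n\geq 3$, no prime need be omitted.

Fix an $F$-stable pair of opposite Borel subgroups. Apply Lemma~\ref{lem:lower} to the $2\ell$ maximal parabolic subgroups of $G$ containing one of them, together with the groups $G\cap\bG^{F^{J/r}}$ for the primes $r$ dividing $J$. The subgroups $N_i$ contain the root subgroups of $\bG(F)$ for the simple roots and their negatives. For each $r$, they also contain a Cartan subgroup of $\bG(F^r)$, and this does not lie in $\bG^{F^{J/r}}$. So they generate a subgroup that contains $\bG(F)$ and lies in none of the groups $\bG^{F^{J/r}}$. By~\cite{BGL}, this subgroup is $G$. Hence $m(G)\geq 2\ell+\omega(f)-2$, and
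\begin{equation}
\label{eq:lower}
m(\PSL(n,q))\geq 2n-2+\omega(f)\qquad(n\geq 3).
\end{equation}
\hfill $\Box$
\bigskip

\noindent {\bf Proof of Corollary~\ref{coro:geom}.}~
Let $M_1,\ldots,M_r$ be the stabilizers of the elements of a chamber. They are proper subgroups, since the geometry is firm and the action is flag-transitive. By residual connectedness the chamber graph is connected, so the panel stabilizers $N_i=\bigcap_{j\neq i}M_j$ generate $G$. Lemma~\ref{lem:lower} gives $r\leq m(G)$. Now apply Theorem~\ref{thm:main}, or Theorem~\ref{thm:lin}, which is proved in the next section. \hfill $\Box$

%%%%%
\section{special linear groups}
\label{sec:linear}
Blumenthal and First~\cite{BF}, correcting a result of Laffey~\cite{La}, proved that an irredundant generating set of the algebra $\End(V)$ has at most $2n-1$ elements. By Burnside's theorem, every irreducible subset of $\GL(V)$ thus has an irreducible subset of size at most $2n-1$. To remove the error term from Theorem~\ref{thm:main}, we show that only special linear groups come close to this bound.

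%%%
\begin{prop}
\label{prop:stable}
There is $\epsilon>0$ such that the following holds for all large $n$. If $K=\la X\ra\leq\GL(V)$ is irreducible, then either $K$ has a normal subgroup $\SL(n,q_0)$ with natural module $V$, or $X$ has an irreducible subset of size at most $(2-\epsilon)n$.
\end{prop}

\begin{proof}
We select elements of $X$ in stages, and write $H$ for the group generated by those selected so far.
\smallskip

First, suppose that $K$ is imprimitive with $b$ blocks, and let $N$ be the kernel of its action on them. By Whiston's theorem, $b-1$ elements suffice to make $K=HN$. By Clifford's theorem, $V$ is a direct sum of $H$-translates of an irreducible $N$-submodule $T$. Put $s=\dim T$, so that $s\leq n/b\leq n/2$.

Let $s\geq 2$. By Lemma~\ref{lem:select} and Proposition~\ref{prop:irred}(a), another $2s+4\log n$ elements make $H\cap N$ irreducible on $T$, and hence on its translates. Now $V$ has length at most $n/s$ under $H$, so $2n/s+4\log n$ further elements make $H$ irreducible. The total is at most $3n/s+2s+8\log n\leq 3n/2+O(\log n)$.

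Let $s=1$, so that $N$ is diagonalizable. The weight spaces of $H\cap N$ are permuted transitively by $H$. If they differ from those of $N$, then by Lemma~\ref{lem:select} one more element refines them, and so at least doubles their number. After at most $\log n$ steps, $H\cap N$ and $N$ span the same algebra. So do $H$ and $K$, and we have used at most $n+\log n$ elements.
\smallskip

Next, suppose that $K$ is primitive. Let $L_1,\ldots,L_t$ be the components of $ZK$, and put $N=K\cap ZL_1\cdots L_t$. By Proposition~\ref{prop:structure}(c), $O(\log^2n)$ elements suffice to make $K=HN$. We are done if $t=0$. Otherwise choose a component $L$, giant if possible, and write $V=V_L\otimes U$.

Suppose $L$ is giant and $V=V_L$. If $L$ is not special linear, then $V\cong(V^*)^\sigma$ as $L$-modules, for some $\sigma$. As $L$ is normal and irreducible, Proposition~\ref{prop:irred}(b) applies to $K$, and $n+4\log n$ elements suffice.

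In the remaining cases, project $N$ onto $\overline L=L/Z(L)$. By Lemma~\ref{lem:select}, we can select elements so that the image of $D=H\cap N$ contains a nonabelian simple group $L_0$, chosen as follows. If $L$ is of Lie type in characteristic $p$, then $L_0$ is $\overline L$ or a subfield subgroup, by Proposition~\ref{prop:subfield}. Otherwise $L_0=\overline L$, by Whiston's theorem or Proposition~\ref{prop:structure}(a). This costs $O(\sqrt n)$ elements if $L$ is not giant. If $L$ is giant, it costs at most $2\dim V_L+o(n)\leq n+o(n)$.

If $L$ is giant, then $\dim U\leq\sqrt n/9$. By Lemma~\ref{lem:section}, $L_0$ is not a section of $\GL(U)$. So the kernel of $D\to\PGL(U)$ has image containing $L_0$, and is irreducible on $V_L$. Then $V$ has length at most $\dim U$ under $H$, and Proposition~\ref{prop:irred}(a) finishes with $O(\sqrt n)$ more elements.

If $L$ is not giant, choose a $p'$-element $g\in L_0$ whose class $C$ in $\overline L$ satisfies $\log|\overline L|=O(\log|C|)$. For alternating groups, take a cycle that moves all but at most three points. For groups of Lie type in another characteristic, take a regular unipotent element. For classical groups of large rank in characteristic $p$, take a semisimple element whose eigenspaces on the natural module have bounded dimension. In all other cases, any nontrivial $p'$-element will do.

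Liebeck and Shalev~\cite[Theorem 1.1]{LSh} proved that $C^j=\overline L$ for some $j=O(\log|\overline L|/\log|C|)$. As $\overline L$ is 2-generated, it is generated by a bounded number of conjugates of $g$. Since $L$ is irreducible on $V_L$, each eigenspace of a lift of $g$ has codimension at least $\eta\dim V_L$ in $V_L$, for an absolute constant $\eta>0$.

Lift $g$ to a $p'$-element of $D'$. This element is diagonalizable, and its fixed space on $V_L\otimes U$ has codimension at least $\eta n$. It acts trivially on every 1-dimensional composition factor of $V$ under $H$, so there are at most $(1-\eta)n$ such factors. Hence $V$ has length at most $(1-\eta/2)n$, and Proposition~\ref{prop:irred}(a) gives a total of at most $(2-\eta)n+o(n)$ elements.
\end{proof}

\noindent {\bf Proof of Theorem~\ref{thm:lin}.}~
The lower bound is~(\ref{eq:lower}). For the upper bound, lift a minimal generating set of $\PSL(n,q)$ to a generating set $X$ of $\SL(n,q)$. Let $Y$ be a minimal irreducible subset of $X$; then $|Y|\leq 2n-1$.

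If $\la Y\ra$ has a normal subgroup $\SL(n,q_0)$ with natural module $V$, then Lemma~\ref{lem:fields} gives $|X|\leq 2n-1+\omega(f)$. Otherwise $|Y|\leq(2-\epsilon)n$, by Proposition~\ref{prop:stable}. Proposition~\ref{prop:relative} and Lemma~\ref{lem:fields} then give
\[
|X|\leq(2-\epsilon)n+O(\theta(n))+\omega(f),
\]
which is less than $2n-1+\omega(f)$ for large $n$.
\smallskip

Finally, suppose that $p-1$ does not divide $n$, and choose $\mu\in\mathbb{F}_p^\times$ with $\lambda=\mu^n\neq 1$. Apply Lemma~\ref{lem:lower} to the $2n-2$ standard and opposite maximal parabolic subgroups of $\PSL(n,p)$, together with the stabilizer of $\la(1,\ldots,1)\ra$.

The subgroup $N_i$ belonging to this last stabilizer is the diagonal subgroup. For $|i-j|=1$, consider the map that replaces the coordinate $v_i$ by $\lambda v_i+(1-\lambda)v_j$ and then multiplies the vector by $\mu^{-1}$. It has determinant 1, and it lies in all but one of our $2n-1$ subgroups. It is the product of a diagonal matrix and a nontrivial root element, for a simple root or its negative. These maps and the diagonal subgroup generate the whole group, so $m(\PSL(n,p))\geq 2n-1$. \hfill $\Box$

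%%%%%
\section{Concluding remarks}
For groups of bounded rank, Theorem~\ref{thm:main} says that $m(G)=\omega(f)+O(1)$. We have not made the constants, or the threshold $n_0$, explicit.

Several questions remain. First, is $m(G)=2\ell+\omega(f)+O(1)$ for all finite simple groups of Lie type? The argument of Section~\ref{sec:linear} does not extend directly to groups that preserve a form. In an orthogonal group, for example, a monomial subgroup generated by reflections can already have a minimal irreducible subset of size about $2\ell$.

Secondly, which of the two values in Theorem~\ref{thm:lin} is correct when $f>1$? The $2n-1$ subspaces used at the end of its proof are jointly stabilized only by scalars, so that construction cannot be combined with subfield subgroups. This suggests the answer $2n-2+\omega(f)$, but we have not proved it.

Finally, one may ask how much is lost when the generators must be involutions with the intersection property. For $\Sp(2\ell,2^f)$ with $f\geq 2$ fixed, the polytopes of~\cite{BFL} show that the leading term is unchanged. It would be interesting to know for which other families the highest rank of a C-group is asymptotic to $2\ell$.

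%%%%%%%%%%%%%%
\end{document}
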